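# Meromorphic functions as new variables: representation and Beurling–Lax theorems in infinite degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpay, Colombo, Sabadini and Schneider proved a representation $f(z)=Z_r(z)F(r(z))$ for rational $r$ and deduced Beurling–Lax type theorems. We prove the representation for every nonconstant meromorphic $r$ on $\mathbb C$, under growth conditions on $f$ that are vacuous in their setting. We then determine when it is an isomorphism with a Hilbert state space. If $r$ has finitely many singular values, the criterion is linear growth plus a Menger curvature condition near a single fibre. For real $r$ satisfying the criterion we prove the Beurling–Lax structure theorem. For rational $r$ of degree $N$ we bound the representation by a multiple of $\sqrt N$, and show that this order is optimal.

## 1. Background and results

Let $r$ be a nonconstant meromorphic function on $\mathbb C$. For $s$ not a pole, put
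$$k_s(z)=\frac{r(z)-r(s)}{z-s},\qquad \mathfrak L_0=\operatorname{span}\{k_s\}.$$
If the values of $F$ are themselves functions, put $(ZF)(z)=F(r(z))(z)$. When $r$ is rational of degree $N$, the *state space* $\mathfrak L_0$ has a basis $e_1,\dots,e_N$, and $ZF=\sum e_n\,(F_n\circ r)$.

### Known results

For rational $r$, Alpay, Colombo, Sabadini and Schneider [1, Theorem 4.1] showed that a function analytic near the zeros of $r$ is uniquely of the form $ZF$ on a small lemniscate. From this they derived a structure theorem of Beurling–Lax type [1, Theorem 8.1] and Cuntz relations. The polynomial representation goes back to Jacobi; see [2, 3].

Andrei, Nevanlinna and Vesanen [4] obtained the rational representation on general preimages. Their bounds depend on the geometry of the lemniscate, which must avoid the critical points. Alpay, Pinhas and Vinnikov [5] proved structure theorems for meromorphic functions on compact Riemann surfaces.

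All these results concern maps of finite degree. In infinite degree there is the Wold decomposition $H^2=\bigoplus\theta^n(H^2\ominus\theta H^2)$ for inner $\theta$. It rests on positivity and does not cover functions such as $\sin z$ or $e^{z^2}$ on $\mathbb C$. Our state spaces are related to Cauchy–de Branges spaces, whose Riesz bases of reproducing kernels were studied by Baranov [6].

### Notation

Throughout, $U\subset\mathbb C$ is open and nonempty, $K$ denotes a compact subset, and $dA$ is area measure. Put
$$d\mu_K=\mathbf 1_{r^{-1}K}\,|r'|\,dA,\qquad \|f\|_K=\|f\|_{L^2(\mu_K)},\qquad M_R(\varphi)=R^{-2}\int_{|z|<R}|\varphi|\,dA .$$
Let $\mathcal N$ be the Banach lattice of locally integrable $\varphi$ with $M_R(\varphi)\to0$ as $R\to\infty$, normed by $\sup_{R\ge1}M_R$. Since area means of subharmonic functions increase, $\mathcal N$ contains no nonzero entire function.

Write $r=p/q$ with $p,q$ entire and without common zeros. Let
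$$\mathfrak B=\{h:\ qh\text{ is entire},\ h/(1+|r|)\in\mathcal N\},\qquad \|h\|_{\mathfrak B}=\|h/(1+|r|)\|_{\mathcal N}.$$
This is a Banach space with continuous point evaluations off the poles. For rational $r$ of degree $N$, taking $p,q$ to be polynomials gives $\mathfrak B=\{b/q:\deg b<N\}=\mathfrak L_0$.

A value $\alpha$ is *regular* if, for some disc $D$ about $\alpha$, $r$ maps each component of $r^{-1}D$ conformally onto $D$. Otherwise it is *singular*.

### New results

**Theorem 1.** Let $r$ be any nonconstant meromorphic function. Then $Z$ is injective on $\mathcal O(U,\mathfrak B)$. Suppose $f\in\mathcal O(r^{-1}U)$ satisfies, for every compact $K\subset U$,
$$f\mathbf 1_{r^{-1}K}\in\mathcal N,\qquad \int\frac{|f(z)|}{1+|z|}\,d\mu_K(z)<\infty. \tag{1}$$
Then $f=ZF$ with $F\in\mathcal O(U,\mathfrak B)$. For almost every $\lambda\in U$, and for every regular $\lambda\in U$,
$$F(\lambda)=\sum_{r(u)=\lambda}\frac{f(u)}{r'(u)}\,k_u . \tag{2}$$

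If $r$ is rational and $r(\infty)\notin U$, then (1) is vacuous, so this contains [1, Theorem 4.1]. For transcendental $r$ some growth condition is unavoidable. Indeed, along an infinite fibre an entire function can outgrow the norms of the point evaluations of any given Banach space.

For open $V$, let $\mathcal H(V)$ consist of the $f\in\mathcal O(r^{-1}V)$ with $\|f\|_K<\infty$ and $f\mathbf 1_{r^{-1}K}\in\mathcal N$ for all compact $K\subset V$. Consider the following conditions.

**(A)** There is a reproducing kernel Hilbert space $\mathfrak L\supset\mathfrak L_0$ of holomorphic functions on $r^{-1}U$ such that $Z:\mathcal O(V,\mathfrak L)\to\mathcal H(V)$ is a bijection for every open $V\subset U$.

**(B)** For every compact $K\subset U$, the operator $B_Kg=\int k_s\,g(s)\,d\mu_K(s)$, defined on bounded compactly supported $g$, is bounded on $L^2(\mu_K)$.

For a regular value $\alpha$, write $r^{-1}(\alpha)=\{u_j\}$ and $d_j=1/|r'(u_j)|$.

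**(C)** The matrix $T_\alpha$ with zero diagonal and off-diagonal entries $\sqrt{d_id_j}/(u_i-u_j)$ is bounded on $\ell^2$.

**(D)** For every sufficiently small closed disc $\Delta$ centred at $\alpha$ there is a constant $C$ such that, for all squares $Q$,
$$\mu_\Delta(Q)\le C\operatorname{side}(Q),\qquad \iiint_{Q^3}\frac{d\mu_\Delta(x)\,d\mu_\Delta(y)\,d\mu_\Delta(z)}{\operatorname{circumradius}(x,y,z)^2}\le C\mu_\Delta(Q).$$

**Theorem 2.**

1. (B) implies (A).
2. If $\alpha\in U$ is regular, then (A) ⇔ (B) ⇒ (C) ⇔ (D). Under (A), the functions $e_j=k_{u_j}/\sqrt{r'(u_j)}$ form a Riesz basis of $\mathfrak L$. Thus $\mathfrak L$ is unique up to an equivalent norm.
3. If moreover $U$ is connected and the singular values do not accumulate in $U$, then all four conditions are equivalent.

So a test at one fibre gives the isomorphism over all of $U$, including over critical and asymptotic values.

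**Corollary 3.** Suppose $r$ has finitely many singular values and one regular fibre lies in a finite union of real algebraic curves. Then (A) and (B) hold with $U=\mathbb C$. This covers $r=Q(e^{P})$ for all nonconstant rational $Q$ and polynomial $P$, for example $\sin z$, $\tan z$ and $e^{z^2}$. For elliptic functions and for $e^{e^z}$, (A) fails for every $U$.

For the structure theorem, assume (B) and $r(\bar z)=\overline{r(z)}$. Let $U$ be connected and symmetric about $\mathbb R$, and let $J=J^*=J^{-1}\in\mathbb C^{m\times m}$. Fix a closed disc $\Delta\subset U$ with real centre and area $|\Delta|$. We show in Section 6 that $\mathfrak K=\mathfrak L^m$ is a Krein space under
$$[h,g]_{\mathfrak K}=\frac1{|\Delta|}\int_{r^{-1}\Delta}g(\bar s)^*Jh(s)\,\overline{r'(s)}\,dA(s).$$
Let $Z(z):\mathfrak K\to\mathbb C^m$ be evaluation at $z$. Adjoints refer to the indefinite inner products. For $f=ZF$ and $\alpha\in U$ put
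$$R^{(r)}_\alpha f=\frac{f-F(\alpha)}{r-\alpha}.$$
At a regular value, (2) turns this into the formula used in [1]:
$$R_\alpha^{(r)}f(z)=\frac{f(z)}{r(z)-\alpha}-\sum_{r(u)=\alpha}\frac{f(u)}{r'(u)(z-u)}.$$

**Theorem 4.** Let $\mathfrak P\subset\mathcal H(U)^m$ be a reproducing kernel Pontryagin space, and let $a\in U\cap\mathbb R$. The following are equivalent.

(i) $\mathfrak P$ is invariant under all $R^{(r)}_\alpha$, $\alpha\in U$, and for all $\alpha,\beta\in U$ and all $f=ZF$, $g=ZG$ in $\mathfrak P$,
$$[R^{(r)}_\alpha f,g]-[f,R^{(r)}_\beta g]-(\alpha-\bar\beta)[R^{(r)}_\alpha f,R^{(r)}_\beta g]=i[F(\alpha),G(\beta)]_{\mathfrak K}. \tag{3}$$

(ii) $\mathfrak P$ is $R_a^{(r)}$-invariant and (3) holds for $\alpha=\beta=a$.

(iii) For some holomorphic $\Theta:U\to\mathbf L(\mathfrak K)$ with $\Theta(a)=I$, the reproducing kernel of $\mathfrak P$ is
$$Z(z)\,\frac{I-\Theta(r(z))\Theta(r(w))^*}{-i\,(r(z)-\overline{r(w)})}\,Z(w)^*.$$

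For regular $\alpha,\beta$ with $\alpha\ne\bar\beta$, the right side of (3) is the convergent iterated sum
$$i(\alpha-\bar\beta)\sum_{r(v)=\beta}\ \sum_{r(u)=\alpha}\frac{g(v)^*Jf(u)}{\overline{r'(v)}\,r'(u)\,(u-\bar v)}. \tag{4}$$

For rational $r$, (i) ⇔ (iii) is [1, Theorem 8.1] on a connected domain. The last theorem is new in the rational case itself. Write $\|f\|^2=\int_{|r|<1}|f|^2|r'|\,dA$.

**Theorem 5.** Let $r$ be rational of degree $N$ with $|r(\infty)|\ge1$. Every $f=ZF$ holomorphic on $\{|r|<1\}$ satisfies
$$\|F(\lambda)\|\le 4\sqrt N\,(1-|\lambda|)^{-3/2}\,\|f\|,\qquad|\lambda|<1 .$$
The factor $\sqrt N$ cannot be replaced by $o(\sqrt N)$, even at $\lambda=0$. The exponent $3/2$ cannot be lowered, even if the constant may depend on $r$.

## 2. Proof of Theorem 1

Splitting the plane, apart from poles and critical points, into countably many Borel sets on which $r$ is injective gives
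$$\int_{r^{-1}K}g\,\overline{r'}\,dA=\int_K\sum_{r(u)=\lambda}\frac{g(u)}{r'(u)}\,dA(\lambda). \tag{5}$$
The same holds with absolute values, and for Bochner integrals.

We have $M_R(1/(\cdot-s))\le2\pi/R$ for all $R$, and $M_R(1/(\cdot-s))\le 2\pi/|s|$ for $R\le|s|/2$. Hence $s\mapsto1/(\cdot-s)$ is continuous into $\mathcal N$, with norm at most $C/(1+|s|)$. So $s\mapsto k_s$ is continuous into $\mathfrak B$, and holomorphic by Morera's theorem, with
$$\|k_s\|_{\mathfrak B}\le C\,\frac{1+|r(s)|}{1+|s|}. \tag{6}$$

**Uniqueness.** Suppose $ZF=0$. Outside the countable set of critical values, $G_\lambda=F(\lambda)/(r-\lambda)$ is entire.

Let $\Delta\subset U$ be a closed disc of radius $\rho$, let $F_n$ be the Taylor coefficients of $F$ at its centre, and put $H=\sum\rho^n|F_n|$. Then $H/(1+|r|)\in\mathcal N$, and $|F(\lambda)|\le H$ for $\lambda\in\Delta$. Since $\int_\Delta|w-\lambda|^{-1}dA(\lambda)\le C/(1+|w|)$,
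$$\int_\Delta M_R(G_\lambda)\,dA(\lambda)\le C\,M_R\big(H/(1+|r|)\big)\longrightarrow0 .$$
The left side is nondecreasing in $R$. Hence $G_\lambda=0$ for almost every $\lambda$, and $F=0$.

**Existence.** Let $\Phi(\lambda)$ denote the right side of (2). By (1), (5) and (6), the series converges absolutely almost everywhere, and $\Phi\in L^1_{\rm loc}(U,\mathfrak B)$.

For $\eta\in C_c^\infty(U)$, the function $v=(\eta\circ r)f$, extended by zero, is smooth and lies in $\mathcal N$. By (1), $\int|\bar\partial v|/(1+|s|)\,dA<\infty$, so the Cauchy transform of $\bar\partial v$ also lies in $\mathcal N$. Its difference from $v$ is entire, hence zero:
$$v(z)=\frac1\pi\int\frac{\bar\partial v(s)}{z-s}\,dA(s).$$
Replacing $\eta(\lambda)$ by $\lambda\eta(\lambda)$ gives the same formula for $rv$. Multiply the first formula by $r(z)$ and subtract the second. By (5),
$$0=\int k_s\,\bar\partial v(s)\,dA(s)=\int_U\Phi\,\bar\partial\eta\,dA .$$
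By Weyl's lemma, which holds for Banach-valued functions by mollification, $\Phi$ agrees almost everywhere with some $F\in\mathcal O(U,\mathfrak B)$.

For $u,u'$ in the same fibre, $k_u(u')$ equals $r'(u)$ if $u=u'$, and $0$ otherwise. So $ZF=f$ on almost every fibre, and everywhere by continuity.

Near a regular value, the terms of (2) are holomorphic in $\lambda$ and have summable local $L^1$ norms. The series therefore converges locally uniformly, and (2) holds at every point there. ∎

Put $\varepsilon=\overline{r'}/|r'|$. The mean value property and (5) give, for each closed disc $\Delta\subset U$ centred at $\lambda$,
$$F(\lambda)=|\Delta|^{-1}B_\Delta(\varepsilon f). \tag{7}$$

## 3. Construction of the state space: (B) ⇒ (A)

First, (B) implies
$$\int(1+|z|)^{-2}\,d\mu_K<\infty. \tag{8}$$
Indeed, if $\mu_K\ne0$, choose a bounded compactly supported $g$ with $\int g\,d\mu_K=0$ and $\int rg\,d\mu_K=-1$. Then $B_Kg(z)=1/z+O(|z|^{-2})$ as $z\to\infty$ in $r^{-1}K$, and this function lies in $L^2(\mu_K)$.

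By (6) and (8), the integral defining $B_K$ gives a bounded map $L^2(\mu_K)\to\mathfrak B$. By (8) and Cauchy–Schwarz, every element of $\mathcal H(V)$ satisfies (1) over $V$.

Fix a closed disc $\Delta\subset U$ and define
$$\mathfrak L=\{h\in\mathfrak B:\|h\|_\Delta<\infty\},\qquad\|h\|_{\mathfrak L}=\|h\|_\Delta .$$
It contains $\mathfrak L_0$, by (8). For $h\in\mathfrak L$, apply Theorem 1 over the interior of $\Delta$. By uniqueness $F\equiv h$, and integrating (2) over $\Delta$ gives
$$h=|\Delta|^{-1}B_\Delta(\varepsilon h). \tag{9}$$
Thus $\|h\|_{\mathfrak B}\le C\|h\|_{\mathfrak L}$, so $\mathfrak L$ is a reproducing kernel Hilbert space. Condition (B) for $K\cup\Delta$ gives $\|h\|_K\le C_K\|h\|_{\mathfrak L}$. It also shows that $B_K:L^2(\mu_K)\to\mathfrak L$ is bounded.

Let $f\in\mathcal H(V)$, with $F$ given by Theorem 1. By (7), $F$ is locally bounded with values in $\mathfrak L$. Its point evaluations are holomorphic, so $F\in\mathcal O(V,\mathfrak L)$.

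Conversely, let $F\in\mathcal O(V,\mathfrak L)$, and let $K\subset V$ be a closed disc with centre $\lambda_0$. On $r^{-1}K$ we have $ZF=\sum(r-\lambda_0)^nF_n$, where the $F_n$ are the Taylor coefficients. This converges absolutely in $L^2(\mu_K)$ and, after multiplication by $\mathbf 1_{r^{-1}K}$, in $\mathcal N$. So $ZF\in\mathcal H(V)$. This proves part 1 of Theorem 2. ∎

## 4. Regular values: part 2 of Theorem 2

### 4.1. A lemma on Cauchy matrices

**Lemma 6.** Let $d_j,\delta>0$, and suppose $|u_i-u_j|\ge2\delta(d_i+d_j)$ for $i\ne j$. Let $T$ be the matrix in (C).

(a) If $T$ is bounded, then for all $i$ and $t>0$, with $C=2\|T\|+1/(2\delta)$,
$$\sum_{j:\,0<|u_j-u_i|\le t}d_j\le Ct. \tag{10}$$

(b) If (10) holds for some $C$, then the matrix with zero diagonal and entries
$$P_{ij}=\sqrt{d_id_j}\ \sup\Big\{\Big|\frac1{x-y}-\frac1{u_i-u_j}\Big|:\ |x-u_i|\le\delta d_i,\ |y-u_j|\le\delta d_j\Big\}$$
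is bounded on $\ell^2$.

*Proof.* (a) Restrict to finitely many of the indices in (10). Put $Y=\operatorname{diag}(u_j-u_i)$ and $v=(\sqrt{d_j})$. Then $YT-TY=vv^t-\operatorname{diag}(d_j)$. The claim follows from $\|vv^t\|=\sum d_j$, $\|Y\|\le t$ and $d_j\le t/(2\delta)$.

(b) We have $P_{ij}\le2\delta\sqrt{d_id_j}\,(d_i+d_j)/|u_i-u_j|^2$. The measure $\nu$ with mass $d_j$ at $u_j$ satisfies $\nu(\overline D(u_i,t))\le C't$ for $t\ge2\delta d_i$. Summing over dyadic annuli gives
$$\sum_{j\ne i}\frac{d_i}{|u_i-u_j|^2}\,|g(u_j)|\,d_j\le C''\,\mathcal M_\nu g(u_i),$$
where $\mathcal M_\nu$ is the centred maximal operator. This operator is bounded on $L^2(\nu)$, by the Besicovitch covering theorem. Hence the off-diagonal matrix $\sqrt{d_id_j}\,d_i/|u_i-u_j|^2$ is bounded on $\ell^2$. Add its transpose. ∎

### 4.2. Local coordinates

Let $D=D(\alpha,\rho)\subset U$ consist of regular values. Then $r$ is a covering over $D$. It has univalent inverse branches $\phi_j$ on $D$, with disjoint images and $\phi_j(\alpha)=u_j$. Choose $\psi_j=\sqrt{\phi_j'}$, so that we may take $e_j=\psi_j(\alpha)k_{u_j}$. Put
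$$\hat f(\lambda)=\big(f(\phi_j(\lambda))\,\psi_j(\lambda)\big)_j,\qquad |f|_\lambda^2=\sum_{r(u)=\lambda}\frac{|f(u)|^2}{|r'(u)|}.$$
Then $|f|_\lambda=\|\hat f(\lambda)\|_{\ell^2}$ on $D$, and $\|f\|_K^2=\int_K|f|_\lambda^2\,dA$ for every $K$. Define
$$W_{ij}(\lambda,\omega)=\frac{\psi_i(\lambda)\psi_j(\omega)}{\phi_i(\lambda)-\phi_j(\omega)},$$
and let $W^\circ$ be its off-diagonal part. Up to diagonal unitary factors, $W^\circ(\lambda,\lambda)=T_\lambda$.

The vector $\hat e_j(\lambda)$ is the $j$th column of $(\lambda-\alpha)W(\lambda,\alpha)$. By Taylor expansion, the diagonal entries of this matrix are $1+O((\lambda-\alpha)^2)$. So, for a finite sum $h=\sum c_je_j$,
$$\hat h(\alpha)=c,\qquad \hat h'(\alpha)=W^\circ(\alpha,\alpha)\,c. \tag{11}$$

By Koebe's quarter theorem, the separation hypothesis of Lemma 6 holds with $\delta=\rho/8$. By the distortion theorem, there is an absolute constant $\vartheta\in(0,1/12]$ such that $|\phi_j'/\phi_j'(\alpha)-1|\le1/2$ on $\overline D(\alpha,\vartheta\rho)$. On that disc,
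$$|\phi_j(\lambda)-u_j|\le\delta d_j,\qquad|\phi_j(\lambda)-\phi_j(\omega)|\ge\tfrac12d_j|\lambda-\omega|.$$
Lemma 6 therefore shows that (C) implies
$$\|W^\circ(\lambda,\omega)\|\le C,\qquad\|W(\lambda,\omega)\|\le\frac{C}{|\lambda-\omega|}\qquad\big(\lambda,\omega\in\overline D(\alpha,\vartheta\rho)\big). \tag{12}$$

### 4.3. (A) implies (B) and (C)

We pass through the following condition:
$$\|h\|_K\le C_K\,|h|_\alpha<\infty\qquad(h\in\mathfrak L_0,\ K\subset U\text{ compact}). \tag{13}$$

**(A) ⇒ (13).** Let $K\subset D$ be compact. By Koebe's theorem, $r^{-1}D$ contains the disc of radius $c_K/|r'(z)|$ about each $z\in r^{-1}K$. Since $r^{-1}D\ne\mathbb C$, it follows that $1/|r'(z)|\le C(1+|z|)$ on $r^{-1}K$. Cauchy–Schwarz then gives $M_R(f\mathbf 1_{r^{-1}K})\le C\|f\|_KR^{-1/2}$ for $R\ge1$.

Thus the $\mathcal N$ condition is automatic over $D$, and $f\mapsto\hat f$ is a bijection $\mathcal H(D)\to\mathcal O(D,\ell^2)$. By (A), $F\mapsto\widehat{ZF}$ is a bijection $\mathcal O(D,\mathfrak L)\to\mathcal O(D,\ell^2)$. It commutes with multiplication by $\lambda-\alpha$. Passing to the quotients by the multiples of $\lambda-\alpha$, we see that $h\mapsto\hat h(\alpha)$ is a bijection $\mathfrak L\to\ell^2$.

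By the closed graph theorem this bijection is an isomorphism, and each inclusion $\mathfrak L\to L^2(\mu_K)$, $K\subset U$, is bounded. This proves (13). With (11), it also proves the Riesz basis assertion.

**(13) ⇒ (B).** By (11) and (13), $Sc=\sum c_je_j$ extends to a bounded map $\ell^2\to L^2(\mu_K)$. For $z$ not a pole, $\widehat{k_z}(\alpha)=(e_j(z))_j\in\ell^2$. Applying (13) to $k_z-\sum_{j\le n}e_j(z)e_j$ shows that $k_z=\sum e_j(z)e_j$ in $L^2(\mu_K)$. Since $k_s(z)=k_z(s)$,
$$B_Kg(z)=\sum_je_j(z)\int e_jg\,d\mu_K .$$
So $B_K=SS^t$ is bounded.

**(13) ⇒ (C).** For a small closed disc $K$ about $\alpha$, Cauchy's estimate gives $\|\hat h'(\alpha)\|\le C\|h\|_K$. Now use (11) and (13).

### 4.4. (C) ⇔ (D)

We use two known results.

* If a non-atomic Radon measure satisfies the two inequalities in (D), then its truncated Cauchy integrals $\mathcal C_\epsilon$ are uniformly bounded on $L^2$ (Tolsa [7]; Nazarov–Treil–Volberg [8]).
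* If a finite measure $\nu$ has linear growth, then $\|\mathcal C_\epsilon1\|^2_{L^2(\nu)}=\frac16c_\epsilon^2(\nu)+O(\nu(\mathbb C))$. Here $c^2_\epsilon$ is the curvature integral in (D) over $\epsilon$-separated triples, and the implied constant depends only on the growth constant (Melnikov–Verdera [9]).

Let $\Delta\subset\overline D(\alpha,\vartheta\rho)$ be centred at $\alpha$, and put $\mathcal Cg(z)=\int g(s)(z-s)^{-1}d\mu_\Delta(s)$. The density of $\mu_\Delta$ is locally bounded, so $\mathcal C_\epsilon g\to\mathcal Cg$ locally uniformly for bounded compactly supported $g$. Under the unitary map $g\mapsto\hat g$ onto $L^2(\Delta,\ell^2)$, the operator $g\mapsto\mathcal C(\varepsilon g)$ has kernel $W(\lambda,\omega)$.

Assume (C). By (12) and Schur's test, $\mathcal C$ is bounded. Compress it to a square $Q$ with centre $z_Q$. Its commutator with multiplication by $z-z_Q$ is the rank-one map $g\mapsto\int_Q g\,d\mu_\Delta$, of norm $\mu_\Delta(Q)$. This gives linear growth. The Melnikov–Verdera identity for $\mu_\Delta|_Q$, with $\epsilon\to0$, gives the curvature bound.

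Assume (D). Then $\mathcal C$ is bounded. Compress the operator with kernel $W$ to the constant functions in $L^2(\Delta,\ell^2)$. The diagonal entries vanish by antisymmetry. By the mean value property, the compression is therefore $|\Delta|\,W^\circ(\alpha,\alpha)$. So (C) holds. ∎

## 5. From one fibre to the whole domain

### 5.1. Part 3 of Theorem 2

It suffices to prove (C) ⇒ (13). The set $G$ of regular values in $U$ is open and connected.

**Regular values.** If $T_\beta$ is bounded, then by (12) so is $T_\lambda$ whenever $|\lambda-\beta|<\vartheta\min(1,\operatorname{dist}(\beta,\mathbb C\setminus G))$. The set of such $\beta$ is thus open and closed in $G$. Hence (C) and (D) hold at every $\beta\in G$.

Linear growth gives (8) for a small disc about $\beta$. Each $h\in\mathfrak L_0$ is $O(1/(1+|z|))$ on the preimage of any bounded set. So $h$ satisfies (1) near $\beta$, and $|h|_\omega<\infty$ there by subharmonicity. Formula (2) with $F\equiv h$ reads
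$$\hat h(\lambda)=(\lambda-\omega)W(\lambda,\omega)\,\hat h(\omega).$$
By (12), $|h|_\lambda\le C|h|_\omega$ for $\lambda,\omega$ near $\beta$, with $C$ independent of $h$. Chaining these estimates gives
$$|h|_\lambda\le C_K|h|_\alpha\qquad(\lambda\in K,\ K\subset G\text{ compact}). \tag{14}$$

**Singular values.** Suppose $\{0<|\lambda-\lambda_0|<2\tau\}\subset G$. For $h\in\mathfrak L_0$ put
$$I(t)=\int_{|r-\lambda_0|=t}|h|^2\,|dz|=\int_{|\lambda-\lambda_0|=t}|h|_\lambda^2\,|d\lambda| .$$
We claim that $I(t)\le I(\tau)$ for $0<t\le\tau$.

Each component of the preimage of the punctured disc is a connected covering of it. So it is parametrized by a univalent map $\phi$ of one of two kinds:

* $r(\phi(\zeta))=\lambda_0+\zeta^\ell$ on a punctured disc;
* $r(\phi(\zeta))=\lambda_0+e^\zeta$ on the half-plane $\operatorname{Re}\zeta<\log2\tau$.

In both cases $g=(h\circ\phi)^2\phi'$ satisfies
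$$\int|g|^2\,dA\le C\int_{\mathbb C}(1+|z|)^{-4}\,dA<\infty .$$
In the first case $g$ has a removable singularity at $0$, so $\int_{|\zeta|=\sigma}|g|\,|d\zeta|$ increases with $\sigma$.

In the second case $g$ is bounded on $\operatorname{Re}\zeta\le\log\tau$, by the mean value property. It is therefore the Poisson integral of its values on $\operatorname{Re}\zeta=\log\tau$, and its $L^1$ norms on vertical lines further left are no larger.

Summing over the components proves the claim. With (14), it gives
$$\|h\|^2_{\overline D(\lambda_0,\tau)}=\int_0^\tau I(t)\,dt\le\tau I(\tau)\le C|h|_\alpha^2 .$$
This and (14) prove (13), and complete the proof of Theorem 2. ∎

### 5.2. Proof of Corollary 3

A real algebraic curve has finitely many components. By Crofton's formula it has length $O(t)$ in discs of radius $t$. After adding finitely many segments and a ray, the fibre lies in an unbounded closed connected set $\Gamma$ with such a length bound. A set of this kind lies in an Ahlfors regular curve [11, Part I, Chapter 1]. By David's theorem [10], its truncated Cauchy integrals are uniformly bounded on $L^2(\Gamma)$.

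Choose $E_j\subset\Gamma\cap\overline D(u_j,\delta d_j)$ of length $\delta d_j$. These sets are disjoint, so the length bound gives (10). Compress $\mathcal C_\epsilon$ to finitely many of their normalized indicator functions, and let $\epsilon\to0$. The resulting matrices are uniformly bounded and have zero diagonal. They differ entrywise from $\delta T_\alpha$ by at most $\delta P_{ij}$. Lemma 6(b) gives (C), and Theorem 2 applies.

The function $Q(e^P)$ has finitely many singular values. Each of its fibres lies in finitely many curves $\operatorname{Re}P=\text{const}$.

Elliptic functions and $e^{e^z}$ also have finitely many singular values. By Theorem 2, (A) for any one $U$ would force (10) at every regular value. But $\sum_{|u_j|\le t}d_j\ge ct^2$ for large $t$. For elliptic functions this follows from periodicity. For $e^{e^z}$ take $\alpha=-1$. The fibre contains the points
$$\log(\pi(2n+1))+i\pi(l+\tfrac12),\qquad n\ge0,\ l\in\mathbb Z,$$
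with weights $1/(\pi(2n+1))$. ∎

**Cuntz relations.** Assume (A), and let $(e_n)$ be an orthonormal basis of $\mathfrak L$. Let $\mathfrak h$ be a Hilbert space of holomorphic functions on $U$ with reproducing kernel $\kappa$. Being injective, $Z$ maps $\mathfrak h\otimes\mathfrak L$ unitarily onto the space with kernel $\kappa(r(z),r(w))\sum e_n(z)\overline{e_n(w)}$. Hence the maps $S_ng=e_n\,(g\circ r)$ satisfy $S_n^*S_l=\delta_{nl}I$ and $\sum S_nS_n^*=I$ strongly. These are the relations of [1, Section 5], now with infinitely many generators allowed.

## 6. Proof of Theorem 4

### 6.1. The Krein space

Use the norm $\|\cdot\|_\Delta$ on $\mathfrak L$, and put $X(h,g)=|\Delta|^{-1}\int\varepsilon hg\,d\mu_\Delta$. This bounded symmetric form replaces the "associated symmetric matrix" of [1]. By (9) and the symmetry of $B_\Delta$,
$$X(h,k_z)=h(z),\qquad X(h,B_\Delta g)=\int hg\,d\mu_\Delta\quad(g\in L^2(\mu_\Delta)).$$
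So $X$ represents every bounded linear functional on $\mathfrak L$.

Since $r$ is real, $g\mapsto\overline{g(\bar z)}$ is an antilinear isometric involution of $\mathfrak L$. The substitution $s\mapsto\bar s$ shows that $[\cdot,\cdot]_{\mathfrak K}$ is Hermitian. Its Gram operator is thus self-adjoint and surjective, hence invertible, and $\mathfrak K$ is a Krein space.

Moreover, $[k_u\xi,k_v\eta]_{\mathfrak K}=k_u(\bar v)\,\eta^*J\xi$. At regular values, (2) is a Riesz basis expansion and so converges in $\mathfrak K$. This proves (4).

### 6.2. Reduction

By the closed graph theorem and (7), the maps $E_\lambda:f\mapsto F(\lambda)$ are bounded from $\mathfrak P$ to $\mathfrak K$. They are strongly holomorphic in $\lambda$, hence holomorphic in norm. Identify $f$ with $F$. Then $R_\alpha^{(r)}$ becomes the ordinary backward shift $R_\alpha F(\lambda)=(F(\lambda)-F(\alpha))/(\lambda-\alpha)$.

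What remains is a version of de Branges' structure theorem [12, 13]. We prove it in full because $\mathfrak K$ may have infinite positive and negative index. Write
$$E=E_a,\qquad R=R_a,\qquad x=\lambda-a,\qquad Q_\lambda=(E_\lambda-E)/x .$$
By the injectivity of $Z$, applied in each variable, the kernel formula in (iii) is equivalent to
$$-i(\lambda-\bar\omega)E_\lambda E_\omega^*=I-\Theta(\lambda)\Theta(\omega)^*. \tag{15}$$
Taking $\omega=a$ forces $\Theta(\lambda)=I+ixE_\lambda E^*$. Substituting this shows that (iii) is equivalent to
$$Q_\lambda E_\omega^*-E_\lambda Q_\omega^*=iE_\lambda E^*EE_\omega^*. \tag{16}$$

Clearly (i) implies (ii). Under (ii), $R$ is bounded by the closed graph theorem, $Q_\lambda=E_\lambda R$, and
$$R-R^*=iE^*E. \tag{17}$$
This gives (16). So (ii) implies (iii).

### 6.3. (iii) ⇒ (ii)

Expand $E_\lambda=\sum x^n\Gamma_n$, where $\Gamma_0=E$ and $\|\Gamma_n\|\le CL^n$ for some $L>0$. Since $U$ is connected, the span $\mathcal D$ of the ranges of the $\Gamma_n^*$ is dense in $\mathfrak P$. Taking Taylor coefficients in $\bar\omega$ in (16) gives
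$$R\Gamma_n^*=\Gamma_{n+1}^*+iE^*E\Gamma_n^* .$$
So $R$ preserves $\mathcal D$. The operator $A=R-iE^*E$ satisfies $A\Gamma_n^*=\Gamma_{n+1}^*$. Since $\Gamma_nR=\Gamma_{n+1}$, we have $[RF,G]=[F,AG]$ on $\mathcal D$. Hence $S=A+\frac i2E^*E$ is symmetric on $\mathcal D$. We show that it is bounded.

By Pontryagin's lemma, the dense subspace $\mathcal D$ contains a negative definite subspace of maximal dimension. Let $\Pi$ be the orthogonal projection onto it, and use the Hilbert inner product $[(I-2\Pi)\,\cdot,\cdot]$. The operator $S_1=(I-2\Pi)S$ preserves $\mathcal D$ and is symmetric for this product.

By the symmetry of $S$, the operator $\Pi S$ is bounded, and its range is a finite-dimensional subspace of $\mathcal D$. So $V=S_1-A=\frac i2E^*E-2\Pi S$ satisfies, for $F\in\mathcal D$,
$$\|A^nVF\|\le C_1L^n\|F\|,\qquad\text{while}\qquad\|A^nF\|\le C_FL^n.$$
Here $C_1$ is independent of $F$. From $S_1^n=A^n+\sum_{j<n}A^{n-1-j}VS_1^j$ we get, by induction,
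$$\|S_1^nF\|\le C_F(L+C_1)^n.$$
For $\|F\|=1$, symmetry and Cauchy–Schwarz give $\|S_1F\|^{2^l}\le\|S_1^{2^l}F\|$. Letting $l\to\infty$ yields $\|S_1F\|\le L+C_1$.

Thus $S_1$, $S$, $A$ and $R$ extend boundedly to $\mathfrak P$. By continuity of the evaluations, the extension of $R$ is $R_a$. Its adjoint is $A$, which is (17). This proves (ii).

### 6.4. (ii) and (iii) ⇒ (i)

We have $E_\lambda(I-xR)=E$. We claim that $I-xR$ is bounded below for every $\lambda\in U$.

*Real points.* By (15), $\Theta(\lambda)\Theta(\bar\lambda)^*=I$. Since $\Theta$ is invertible near $a$, also $\Theta(\bar\lambda)^*\Theta(\lambda)=I$ near $a$, and hence on $U$. So for real $b\in U$, the function $\Theta(\cdot)\Theta(b)^*$ satisfies (iii) with $b$ in place of $a$. By Section 6.3, $R_b$ is bounded on $\mathfrak P$. By the resolvent identity, $I+(b-a)R_b$ inverts $I-(b-a)R$.

*Nonreal points.* We have
$$I-xS=\big(I+\tfrac{ix}2E^*E_\lambda\big)(I-xR).$$
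The left side is a finite-rank perturbation of the invertible operator $I-xS_1$, so it is Fredholm. Hence $I-xR$ has closed range. If $(I-xR)F=0$, applying $E_\lambda$ gives $F(a)=0$. The equation then reads $(\zeta-\lambda)F(\zeta)=0$, so $F=0$. This proves the claim.

The invertible operators are relatively open and closed among the operators that are bounded below. Since $U$ is connected, $I-xR$ is invertible throughout $U$. Therefore
$$R_\lambda=R(I-xR)^{-1},\qquad E_\lambda=E(I-xR)^{-1}.$$
Multiply (17) on the left by $(I-(\bar\beta-a)R^*)^{-1}$ and on the right by $(I-(\alpha-a)R)^{-1}$. The result is
$$R_\alpha-R_\beta^*-(\alpha-\bar\beta)R_\beta^*R_\alpha=iE_\beta^*E_\alpha,$$
which is (3). ∎

## 7. Proof of Theorem 5

**Upper bound.** We use the Hardy–Littlewood–Sobolev inequality with Lieb's constant [14]:
$$\iint\frac{|g_1(z)g_2(s)|}{|z-s|}\,dA(z)\,dA(s)\le2\sqrt\pi\,\|g_1\|_{4/3}\|g_2\|_{4/3}.$$
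For a measurable subset $E$ of the unit disc $\mathbb D$, we have $\int_{r^{-1}E}|r'|^2dA=N|E|$. Hölder's inequality gives
$$\|g\,r'\,\mathbf 1_{r^{-1}E}\|_{4/3}\le(N|E|)^{1/4}\|g\| .$$
Also $|k_s(z)|\le2/|z-s|$ for $z,s\in r^{-1}\mathbb D$. Apply (7) with a disc of radius $t<1-|\lambda|$. By duality,
$$\|F(\lambda)\|\le\frac2{\pi t^2}\cdot2\sqrt\pi\,(N\pi)^{1/4}(N\pi t^2)^{1/4}\|f\|=4\sqrt N\,t^{-3/2}\|f\| .$$
Let $t\to1-|\lambda|$.

**Sharpness of $\sqrt N$.** Let $\wp$ be the Weierstrass function of a lattice $\Lambda$. The Lattès map $L_n$, defined by $L_n(\wp(\zeta))=\wp(n\zeta)$, has degree $N=n^2$ and fixes $\infty$. Its finite critical values are among the three finite critical values of $\wp$.

Fix $\zeta_0\notin\frac12\Lambda$ and a small $\eta>0$, and put $r=(L_n-\wp(\zeta_0))/\eta$. For every $n$, all of $\mathbb D$ consists of regular values. The zeros of $r$ and their weights are
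$$u_\omega=\wp\Big(\frac{\zeta_0+\omega}n\Big),\qquad d_\omega=\frac{\eta\,|\wp'((\zeta_0+\omega)/n)|}{n\,|\wp'(\zeta_0)|},\qquad\omega\in\Lambda/n\Lambda .$$
Fix a small closed disc free of zeros and poles of $\wp'$. For large $n$ it contains at least $cn^2$ of the points $(\zeta_0+\omega)/n$. The corresponding zeros lie in a fixed bounded set and have weights at least $c/n$. Lemma 6(a), with $\delta=1/8$, gives $\|T_0\|\ge c'n$ for large $n$.

Choose a unit vector $\xi$ with $\|W^\circ(0,0)\xi\|=\|T_0\|$, and define $f$ by $\hat f\equiv\xi$. Then $\|f\|^2=\pi$, and $h=F(0)=\sum\xi_je_j$ by (2). By (11),
$$\|F(0)\|^2=\int_{\mathbb D}\|\hat h\|^2\,dA\ge\frac\pi2\|\hat h'(0)\|^2\ge c''N\|f\|^2 .$$

**Sharpness of $3/2$.** Take $r=1-z^N$ and $F(\lambda)=(1-\lambda)^{-\gamma}z^{N-1}$. For $f=ZF$ we have $|f|_\lambda^2=|1-\lambda|^{1-1/N-2\gamma}$. So $\|f\|<\infty$ whenever $\gamma<\frac32-\frac1{2N}$, whereas $\|F(\lambda)\|$ is a positive multiple of $|1-\lambda|^{-\gamma}$. Taking $N$ large excludes every exponent below $3/2$. ∎

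## References

1. D. Alpay, F. Colombo, I. Sabadini, B. Schneider, *Beurling–Lax type theorems and Cuntz relations*, Linear Algebra Appl. 633 (2022), 152–212. Numbering follows arXiv:2108.03630.
2. O. Nevanlinna, *Multicentric holomorphic calculus*, Comput. Methods Funct. Theory 12 (2012), 45–65.
3. D. Alpay, P. Jorgensen, I. Lewkowicz, D. Volok, *A new realization of rational functions, with applications to linear combination interpolation, the Cuntz relations and kernel decompositions*, Complex Var. Elliptic Equ. 61 (2016), 42–54.
4. D. Andrei, O. Nevanlinna, T. Vesanen, *Rational functions as new variables*, arXiv:2104.11088.
5. D. Alpay, A. Pinhas, V. Vinnikov, *de Branges spaces on compact Riemann surfaces and a Beurling–Lax type theorem*, arXiv:1806.08670; *Commuting operators over Pontryagin spaces with applications to system theory*, arXiv:1806.10704.
6. A. Baranov, *Cauchy–de Branges spaces, geometry of their reproducing kernels and multiplication operators*, arXiv:2206.02175.
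7. X. Tolsa, *$L^2$-boundedness of the Cauchy integral operator for continuous measures*, Duke Math. J. 98 (1999), 269–304.
8. F. Nazarov, S. Treil, A. Volberg, *Cauchy integral and Calderón–Zygmund operators on nonhomogeneous spaces*, Internat. Math. Res. Notices 1997, 703–726.
9. M. Melnikov, J. Verdera, *A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs*, Internat. Math. Res. Notices 1995, 325–331.
10. G. David, *Opérateurs intégraux singuliers sur certaines courbes du plan complexe*, Ann. Sci. École Norm. Sup. 17 (1984), 157–189.
11. G. David, S. Semmes, *Analysis of and on Uniformly Rectifiable Sets*, Amer. Math. Soc., 1993.
12. L. de Branges, *Some Hilbert spaces of analytic functions I*, Trans. Amer. Math. Soc. 106 (1963), 445–468.
13. D. Alpay, H. Dym, *On applications of reproducing kernel spaces to the Schur algorithm and rational $J$-unitary factorization*, Oper. Theory Adv. Appl. 18 (1986), 89–159.
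14. E. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.
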